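\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{A short proof of concentration under bounded size biased couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}: Primary 60E15; Secondary 60C05.}
\footnotetext{{\em Keywords}: Tail bounds, size biased couplings, Stein's method.}}

\begin{abstract}
Suppose that a nonnegative random variable $Y$ with finite positive mean $\mu$ is coupled to its size biased version $Y^s$ so that $Y^s\le Y+C$. We give a short and elementary proof that, for all $x>0$,
$$
P(Y\le \mu-x)\le \exp\left(-\frac{x(x+C)}{2C(\mu+C)}\right)
\quad\mbox{and}\quad
P(Y\ge \mu+x)\le \exp\left(-\frac{x(x+C)}{2C(\mu+x/2)}\right).
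$$
These bounds imply both concentration inequalities of Ghosh and Goldstein, with the same constants and under weaker hypotheses. No moment generating function is used. Each tail probability is compared to its value one step of length $C$ away, and the comparisons telescope.
\end{abstract}

\section{Introduction}
To size bias a distribution is to reweight each outcome by its value. More precisely, when $Y$ is nonnegative and its mean $\mu$ is finite and positive, a variable $Y^s$ is said to have the $Y$ size biased distribution if
\begin{equation}\label{char}
E[Yf(Y)]=\mu E[f(Y^s)]\quad\mbox{for every bounded measurable $f$.}
\end{equation}
The many uses of this transformation are surveyed in \cite{AGK}, and its role in Stein's method is described in \cite{GR} and \cite{ross}. After Rai\v{c} \cite{raic} and Chatterjee \cite{cha} had obtained tail bounds using tools from Stein's method, Ghosh and Goldstein \cite{GG} discovered that $Y$ is concentrated about its mean whenever it can be coupled to $Y^s$ within a bounded distance. The purpose of this note is to give a simpler proof of their theorem, which we obtain in the following slightly stronger form.

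\begin{theorem}\label{thm:main}
Let $Y\ge 0$ have mean $\mu\in(0,\infty)$. Assume that $Y^s$ satisfies \eqref{char}, is defined on the same space as $Y$, and obeys $Y^s\le Y+C$ almost surely for some constant $C>0$. Then for all $x>0$,
\begin{align}
P(Y\le \mu-x)&\le \exp\left(-\frac{x(x+C)}{2C(\mu+C)}\right),\label{left}\\
P(Y\ge \mu+x)&\le \exp\left(-\frac{x(x+C)}{2C(\mu+x/2)}\right).\label{right}
\end{align}
In particular, if $Y$ has variance $\sigma^2\in(0,\infty)$, then with $A=C\mu/\sigma^2$ and $B=C/(2\sigma)$, for all $t>0$,
\begin{align}
P\left(\frac{Y-\mu}{\sigma}\le -t\right)&\le \exp\left(-\frac{t^2}{2A}\right),\label{a}\\
P\left(\frac{Y-\mu}{\sigma}\ge t\right)&\le \exp\left(-\frac{t^2}{2(A+Bt)}\right).\label{b}
\end{align}
\end{theorem}

Inequalities \eqref{a} and \eqref{b} are the conclusions of Theorem 1.1 of \cite{GG}. That theorem assumes $|Y^s-Y|\le C$, and in addition $Y^s\ge Y$ for \eqref{a} and $Ee^{2Y/C}<\infty$ for \eqref{b}. Its proof, also presented in \cite{ross}, rests on differential inequalities for $m(\theta)=Ee^{\theta Y}$. The weakening of these hypotheses is not new. Bartroff, Goldstein and I\c{s}lak \cite{BGI} removed the monotonicity assumption, and Arratia and Baxendale \cite{AB} showed that $Y^s\le Y+C$ suffices for both tails. Cook, Goldstein and Johnson \cite{CGJ} later treated couplings that are bounded only with a certain probability.

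The simplest earlier proof known to us, and the work closest to ours, is that of Arratia and Baxendale. They begin, in Section 2 of \cite{AB}, with the one step inequalities
\begin{equation}\label{ABstep}
yP(Y\ge y)\le \mu P(Y\ge y-C)
\quad\mbox{and}\quad
\mu P(Y\le y)\le (y+C)P(Y\le y+C),
\end{equation}
which they iterate to bound each tail by a product. The product for the left tail does not imply \eqref{a}; for instance, it equals one for deviations of size at most $C$. Their proof of \eqref{a} and \eqref{b} uses the product for the right tail to show that $m$ is finite, and then continues in their Section 4 as follows. One differentiates under the expectation, integrates a differential inequality for each sign of $\theta$, and applies Markov's inequality with an optimized $\theta$. This gives bounds of Poisson type, from which two further analytic lemmas lead to \eqref{a} and \eqref{b}. They also strengthen the left product by means of a variance bound and the one sided Chebyshev inequality, and compare the two families of bounds by separate calculations in their closing sections.

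Our observation is that the second inequality in \eqref{ABstep} discards a term, and that when this term is kept the inequality reads
\begin{equation}\label{newstep}
(\mu+C)P(Y\le y)\le (y+C)P(Y\le y+C).
\end{equation}
With this gain, one telescoping argument gives both tails directly, with the required constants. The moment generating function drops out, and with it the question of its finiteness, the differential inequalities, the choice of $\theta$ and the intermediate Poisson bounds. Neither the Gamma function nor a variance estimate takes its place, and \eqref{char} is applied only to indicators of half lines.

The idea of iterating a one step inequality is due to \cite{AB}, as is the step we use for the right tail. The standard estimate of the logarithm in \eqref{log} below is also used there, and is equivalent to the convexity inequality used in \cite{GG}. What is added here is \eqref{newstep}, together with the direct passage to the exponential bounds in Lemma \ref{lem:tel}. The Poisson type bounds of \cite{AB} are sharper than Theorem \ref{thm:main} far out in the tails, and we do not attempt to recover them.

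Section \ref{sec:main} contains the entire proof, which relies on none of the results just mentioned. Two examples follow in Section \ref{sec:ex}.

\section{Proof of the main result}\label{sec:main}
Both tails are handled by the following discrete version of the fact that a function with logarithmic derivative $-s/v$ is Gaussian.

\begin{lemma}\label{lem:tel}
Let $x,v$ and $C$ be positive, and let $T:\mathbb{R}\to[0,1]$ satisfy $T(s)\le e^{-s/v}\,T(s-C)$ for all $s\in(0,x]$. Then
$$
T(x)\le\exp\left(-\frac{x(x+C)}{2Cv}\right).
$$
\end{lemma}

\begin{proof}
Let $H(s)=T(s)\exp\{s(s+C)/(2Cv)\}$. As $s(s+C)-(s-C)s=2Cs$, the hypothesis says that $H(s)\le H(s-C)$ for $s\in(0,x]$. Descending from $x$ in steps of length $C$ gives $H(x)\le H(r)$ for some $r\in(-C,0]$, and $H(r)\le 1$ because $r(r+C)\le 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the left tail, let $T(s)=P(Y\le\mu-s)$. Since $Y\le y$ implies $Y^s\le y+C$ almost surely, \eqref{char} gives, for every real $y$,
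\begin{align*}
(\mu+C)P(Y\le y)&\le \mu P(Y^s\le y+C)+CP(Y\le y)\\
&=E\big[Y\ind(Y\le y+C)+C\ind(Y\le y)\big]\\
&\le (y+C)P(Y\le y+C).
\end{align*}
The last step holds because the integrand equals $Y+C$ when $Y\le y$, equals $Y$ when $y<Y\le y+C$, and vanishes otherwise. This proves \eqref{newstep}. Taking $y=\mu-s$,
$$
T(s)\le\left(1-\frac{s}{\mu+C}\right)T(s-C)\le e^{-s/(\mu+C)}\,T(s-C),
$$
and Lemma \ref{lem:tel} with $v=\mu+C$ yields \eqref{left}.

For the right tail, let $T(s)=P(Y\ge\mu+s)$. For $s\in(0,x]$, again by \eqref{char} and $Y^s\le Y+C$,
$$
(\mu+s)T(s)\le E\big[Y\ind(Y\ge\mu+s)\big]=\mu P(Y^s\ge\mu+s)\le\mu T(s-C),
$$
while by Jensen's inequality
\begin{equation}\label{log}
\log\frac{\mu+s}{\mu}=\int_0^s\frac{du}{\mu+u}\ge\frac{s}{\mu+s/2}\ge\frac{s}{\mu+x/2}.
\end{equation}
Hence Lemma \ref{lem:tel} applies with $v=\mu+x/2$, and yields \eqref{right}.

Finally, put $x=t\sigma$, so that
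$$
\frac{t^2}{2A}=\frac{x^2}{2C\mu}
\quad\mbox{and}\quad
\frac{t^2}{2(A+Bt)}=\frac{x^2}{2C(\mu+x/2)}.
$$
Then \eqref{b} follows from \eqref{right}, as $x+C\ge x$. If $x\le\mu$ then \eqref{a} follows from \eqref{left}, as $(x+C)/(\mu+C)\ge x/\mu$. If $x>\mu$ then the probability in \eqref{a} is zero, as $Y\ge 0$.
\end{proof}

\section{Applications: two bounded couplings}\label{sec:ex}

\subsection{The Poisson distribution}
When $Y$ is Poisson with mean $\mu$, the variable $Y^s=Y+1$ satisfies \eqref{char}, so Theorem \ref{thm:main} holds with $C=1$. In this case
$$
(\mu+1)P(Y\le 0)=(\mu+1)e^{-\mu}=P(Y\le 1),
$$
that is, \eqref{newstep} is an equality at $y=0$. By scaling, for no values of $\mu$ and $C$ can the factor $\mu+C$ in \eqref{newstep} be replaced by a larger constant.

\subsection{Runs in coin tossing}
We take this example, and its coupling, from \cite{GG}. For $n\ge m\ge 1$, let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with success probability $p\in(0,1)$, indexed modulo $n$. With $X_i=\xi_i\cdots\xi_{i+m-1}$, the sum $Y=\sum_{i=1}^nX_i$ counts the $m$ runs, and has mean $\mu=np^m$.

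Write $Y^i$ for the value of $Y$ after $\xi_i,\ldots,\xi_{i+m-1}$ have all been set to one. By independence, $E[X_if(Y)]=p^mE[f(Y^i)]$. Summing over $i$ shows that $Y^s=Y^I$ satisfies \eqref{char} when $I$ is uniform on $\{1,\ldots,n\}$ and independent of the tosses. At most $2m-1$ summands are altered, so we may take $C=2m-1$, and for all $x>0$,
\begin{align*}
P(Y\le np^m-x)&\le\exp\left(-\frac{x(x+2m-1)}{2(2m-1)(np^m+2m-1)}\right),\\
P(Y\ge np^m+x)&\le\exp\left(-\frac{x(x+2m-1)}{(2m-1)(2np^m+x)}\right).
\end{align*}

\end{document}
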